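\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bh}{\mathbf h}
\newcommand{\bn}{\mathbf n}
\newcommand{\bv}{\mathbf v}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bK}{\mathbf K}
\newcommand{\bB}{\mathbf B}
\newcommand{\bV}{\mathbf V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Uniqueness of entropy production in phase field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy balance of Allen--Cahn dynamics with heat conduction is analysed in rigid bodies, with smooth entropy fluxes of arbitrary differential order. It is proved that the second law alone fixes the entropy production in every state that occurs in a periodic planar equilibrium, also for anisotropic free energies and nonlinear kinetics. For the Landau model the largest open region of uniqueness is determined: it is the region between the wells where Modica's gradient inequality is strict. There the evolution equations determine the entropy density as well, up to its scale and conserved terms.
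\end{abstract}

\maketitle

\section{Introduction}

An entropy balance can be written in many ways. Any vector field may be added to the entropy flux if its divergence is added to the entropy production, and the second law asks only that the result be nonnegative. In classical irreversible thermodynamics the flux is identified by inspection \cite{GM}, while following M\"uller it is regarded as a constitutive quantity \cite{Mul}. This freedom matters most in gradient theories. For phase fields with heat conduction there are variational schemes \cite{PF}, schemes with an extra entropy flux \cite{FGM,Mor} and generalized Liu procedures \cite{COP}. V\'an calculated an entropy flux and an entropy production for a scalar phase field by separating divergences, and obtained the Allen--Cahn equation from the resulting inequality \cite{Van19}. That inequality is sufficient for the second law, but the derivation does not show that it is necessary. The Liu procedure \cite{Liu}, as applied in \cite{Van18}, leaves an extra entropy flux, which is then assumed to be zero.

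Recent work on mixtures emphasizes that the local entropy production depends on such choices \cite{Bot,BR}. Giga, Giga, Kajiwara and Tsuda remark that the additional fluxes of their Cahn--Hilliard models are determined, up to divergence free vectors, if the inequality is required for all choices of the mass flux \cite{GGKT}. A given material, however, has only one kinetic law. The closest mathematical result is due to Olver: a divergence that is nonnegative for all fields is independent of the fields \cite{Olv}; see also \cite{DS}. This does not decide the question, because in a dissipative theory the divergence of the extra flux may be negative wherever the dissipation compensates for it. To our knowledge it has not been determined when the entropy production of a given phase field model is unique.

In this paper the evolution equations are fixed, and the entropy flux is an arbitrary smooth function of the fields and of finitely many of their derivatives. Neither isotropy nor a vanishing entropy production in equilibrium is assumed. It is shown that the entropy production is unique in an explicit region of states, and that V\'an's expression is necessary there whenever the equilibria carry no fluxes (Theorem~\ref{t:main}). For the Landau model this region cannot be enlarged, and its boundary is given by Modica's inequality (Theorem~\ref{t:sharp}). Finally, the entropy density itself is recovered from the evolution equations (Theorem~\ref{t:dens}).

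\section{Classical separation of divergences}

Let us consider a homogeneous rigid heat conductor in $d\ge2$ dimensions, with a scalar internal variable $\alpha$ and a temperature $T$ in an open interval $I\subset(0,\infty)$. We write $\bp=\nabla\alpha$ and $H=\nabla\nabla\alpha$, and call $(T,\alpha,\bp)\in I\times\mathbb R\times\mathbb R^d$ a \emph{state}. All functions are smooth, and variables in subscripts denote partial derivatives. The free energy density $F(T,\alpha,\bp)$ determines the densities of entropy and internal energy, $s=-F_T$ and $e=F+Ts$. We assume that $e_T>0$ and that the matrix $G=F_{\bp\bp}$ is uniformly positive definite. The evolution equations are
\begin{equation}\label{evol}
\dot e+\nabla\cdot\bq=0,\qquad \dot\alpha=g .
\end{equation}
Here $\bq$ and $g$ are given \emph{constitutive functions}, by which we mean functions of $(T,\alpha,\bp,\nabla T,H)$. They may be nonlinear and anisotropic.

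For any function $\Phi$ of the state we put
\[
X[\Phi]=\Phi_{\bp\bp}:H+\Phi_{\alpha\bp}\cdot\bp-\Phi_\alpha .
\]
Then $X=X[F]$ is the isothermal part of the thermodynamic force
\[
Y=\nabla\cdot F_\bp-F_\alpha=X+F_{T\bp}\cdot\nabla T .
\]
With $\bh=\bq+gF_\bp$, the relation $T\dot s=\dot e-F_\alpha\dot\alpha-F_\bp\cdot\nabla\dot\alpha$ becomes $T\dot s=-\nabla\cdot\bh+gY$. Therefore $\dot s+\nabla\cdot\bJ_0=\sigma_0$, where
\begin{equation}\label{van}
\bJ_0=\frac{\bh}{T},\qquad \sigma_0=\bh\cdot\nabla\frac1T+\frac{gY}{T}.
\end{equation}
These are the expressions of \cite{Van19}, where $-F_\alpha$ and $-F_\bp$ are denoted by $A$ and $\mathbf A$. The linear solution of $\sigma_0\ge0$ given there is
\begin{equation}\label{lin}
g=lY,\qquad \bh=-\lambda_F\nabla T .
\end{equation}
Whenever \eqref{lin} is used, $l$ and $\lambda_F$ will be positive constants.

The second law requires less than $\sigma_0\ge0$. We call a vector function $\bJ$ of $T$, $\alpha$ and finitely many of their spatial derivatives an \emph{entropy flux} if
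\begin{equation}\label{second}
\sigma:=\dot s+\nabla\cdot\bJ=\sigma_0+\nabla\cdot\bK\ge0,\qquad \bK=\bJ-\bJ_0,
\end{equation}
for all values of the fields and their spatial derivatives. A dependence on time derivatives is included, since these are eliminated by \eqref{evol}. A relation holds \emph{over} a set of states if it holds for these states and for all values of the remaining derivatives. It holds \emph{in equilibrium} if it holds at all points where $\nabla T=0$ and $X=0$. In particular $\sigma_0=0$ in equilibrium, whatever $g$ and $\bq$ are.

Our main example is the \emph{Landau model}, which consists of \eqref{lin} and
\begin{equation}\label{landau}
F=F_0(T)+\frac{f_2}{2}(T-T_c)\alpha^2+\frac{f_4}{4}\alpha^4+\frac\gamma2|\bp|^2 .
\end{equation}
Here $f_2,f_4,\gamma,T_c$ are positive constants, the closure $\bar I$ is a compact subset of $(0,\infty)$, and $F_0$ is smooth on $\bar I$. In this case $Y=X$ and, for some $c_0>0$,
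\begin{equation}\label{coer}
\sigma_0\ge c_0\left(|\nabla T|^2+X^2\right).
\end{equation}
If $\inf I>T_c$, then $\bK=\varepsilon\gamma\alpha\nabla\alpha$ satisfies \eqref{second} for small $\varepsilon>0$, because
\begin{equation}\label{above}
\nabla\cdot\bK=\varepsilon\left(\gamma|\bp|^2+\alpha X+f_2(T-T_c)\alpha^2+f_4\alpha^4\right)
\ge-\frac{\varepsilon X^2}{4f_2(T-T_c)} .
\end{equation}
Thus even the simplest model can have many entropy productions. We have to find out where the second law excludes this.

\section{Thermostatics of planar equilibria}\label{s:stat}

At constant temperature, and for a constant vector $\bv$, translation invariance gives the Noether identity
\begin{equation}\label{mom}
(\bv\cdot\bp)\,X[\Phi]=\nabla\cdot\big((\bv\cdot\bp)\Phi_\bp-\Phi\bv\big).
\end{equation}
Let us introduce
\[
W(T,\alpha)=F(T,\alpha,0),\qquad E=\bp\cdot F_\bp-F .
\]
For an isothermal planar field $\alpha=u(\bn\cdot\mathbf x)$, $|\bn|=1$, identity \eqref{mom} reads $E'=u'X$. Hence $E$ is a first integral of the planar equilibria. Since $E_\bp=G\bp$, it increases strictly from $-W$ to infinity along every ray in the space of $\bp$.

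We call a state \emph{oscillatory} if its $\alpha$ belongs to an interval $[\alpha_-,\alpha_+]$, $\alpha_-<\alpha_+$, such that
\begin{equation}\label{osc}
W(T,\cdot)+E>0\ \text{ on }(\alpha_-,\alpha_+),\qquad
W(T,\alpha_\pm)+E=0,\qquad W_\alpha(T,\alpha_\pm)\ne0,
\end{equation}
where $E$ is evaluated at the given state. The set of these states is denoted by $\cO$. The endpoints are simple zeros, so they depend smoothly on $(T,E)$. As $W+E\ge0$ in every state, it follows that $\cO$ is open. It is nonempty, for example, if $W$ has two wells separated by a barrier at some temperature.

For \emph{every} direction $\bn$, the level curve of $E(T,u,u'\bn)$ above $[\alpha_-,\alpha_+]$ is a closed curve without rest points in the $(u,u')$ plane. It is therefore the orbit of a periodic planar equilibrium, which stays in $\cO$ and passes through the \emph{turning states} $(T,\alpha_\pm,0)$. Every state of $\cO$ lies on such an orbit, and the orbits of all directions meet in the turning states. In particular, a function on $\cO$ that is constant along these orbits equals its value at $(T,\alpha_-,0)$, and so it is locally a smooth function of $T$ and $E$.

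In the Landau model $W$ is minimal at $\pm\alpha_0$, where $\alpha_0(T)=\sqrt{f_2(T_c-T)_+/f_4}$. There $\cO$ is obtained from the region
\begin{equation}\label{modica}
\cM=\Big\{|\alpha|<\alpha_0(T),\quad \frac\gamma2|\bp|^2<W(T,\alpha)-W(T,\alpha_0)\Big\}
\end{equation}
by removing the states with $\alpha=0$, $\bp=0$. The second condition in \eqref{modica} is the strict form of Modica's inequality \cite{Mod}.

\section{Full divergences}\label{s:div}

The integral of a divergence $N=\nabla\cdot\bK$ does not change under compactly supported variations of the fields, so its first and second variations vanish. Assume that $N$ contains derivatives of one of the fields up to order $k\ge1$. Let us vary this field by $\varphi(\mathbf x)\cos(\omega\,\xi\cdot\mathbf x)$, with an arbitrary cutoff $\varphi$, divide the second variation by $\omega^{2k}$ and let $\omega\to\infty$. We obtain a well known property of null Lagrangians \cite{BCO}:
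\begin{equation}\label{aff}
\text{$N$ is affine in the $k$-th gradient along every line of direction $\xi^{\otimes k}$.}
\end{equation}
The tensors $\xi^{\otimes k}$ span all symmetric tensors of order $k$.

Now let $S$ be a constitutive function with $S+N\ge0$. If $k\ge2$ for the temperature, or $k\ge3$ for the internal variable, then $S$ is constant along the lines in \eqref{aff}. An affine function that is bounded below is constant, so $N$ does not depend on the $k$-th gradient. By descending induction $N$ is a constitutive function. Applying \eqref{aff} once more, we get
\begin{equation}\label{split}
N=N_0(T,\alpha,\bp,H)+\bB(T,\alpha,\bp,H)\cdot\nabla T,
\end{equation}
where $N_0$ is affine along the lines $H+t\,\xi\otimes\xi$. For isothermal fields $N_0=\nabla\cdot\bK$.

The form \eqref{split} holds for any constitutive function that is a divergence over a neighbourhood of the state considered. Suppose that such a function vanishes in equilibrium, together with its derivatives with respect to $H$ and $\nabla T$. Every line $H+t\,\xi\otimes\xi$, $\xi\ne0$, meets the hyperplane $X=0$, because $\xi\cdot G\xi>0$. On this line $N_0$ is affine and has a double zero, hence $N_0=0$. The first variation with respect to $T$ then gives $\nabla\cdot\bB=0$ for all isothermal fields. The terms of $\nabla\cdot\bB$ with third derivatives of $\alpha$ must vanish separately, so $\xi_i\xi_j\xi_k\,\partial B_i/\partial H_{jk}=0$. Thus $\xi\cdot\bB$ is constant on our line, and it is zero where $X=0$. Since $\xi$ is arbitrary, $\bB=0$. We have proved the following.

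\begin{lemma}\label{l:rigid}
Let a constitutive function be locally a divergence over an open set $U$ of states. If, over $U$, it vanishes in equilibrium together with its derivatives with respect to $H$ and $\nabla T$, then it vanishes over $U$.
\end{lemma}

\section{Extra entropy flux}\label{s:extra}

In this section $S$ is any constitutive function that vanishes in equilibrium, and $S+N\ge0$ with $N=\nabla\cdot\bK$. By \eqref{split},
\begin{equation}\label{pos}
N_0\ge0\quad\text{if}\quad X=0 .
\end{equation}
Our aim is to show that over $\cO$ the only such divergences $N_0$ are those in \eqref{mom} with $\Phi=F$. The temperature is kept constant. We first prove that $N_0$ is at most quadratic in $H$, then that the quadratic part vanishes in the turning states, and finally we carry this information along the orbits.

Along a periodic planar equilibrium $N_0$ is nonnegative, and it is the derivative of the periodic function $\bK\cdot\bn$. Therefore
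\begin{equation}\label{zero}
N_0=0\quad\text{along periodic planar equilibria.}
\end{equation}
This averaging argument is familiar from ergodic optimization \cite{Jen}. For $\bp\ne0$ the Hessian of the planar equilibrium through a given state is
\[
H_0=w\,\frac{\bp\otimes\bp}{|\bp|^2},\qquad
w=\frac{(F_\alpha-F_{\alpha\bp}\cdot\bp)\,|\bp|^2}{\bp\cdot G\bp}.
\]
With $M=H-H_0$ we have $X=G:M$.

Let us fix a state in $\cO$ with $\bp\neq0$. By the spectral theorem any symmetric $M$ can be written as $\sum_i t_i\,\xi_i\otimes\xi_i$ with $\xi_i\cdot G\xi_j=\delta_{ij}$, and then $X=\sum_it_i$. For fixed vectors $\xi_i$ the function $N_0$ is affine in each $t_i$. Suppose that it contains a product of $k\ge3$ of these variables. If the other variables are set to zero, this product is the only term of degree $k$. It takes both signs on $\sum t_i=0$, as the points $(1,\dots,1,1-k)$ and $(1,\dots,1,1-\frac k2,1-\frac k2)$ show. Scaling contradicts \eqref{pos}. Hence $N_0$ has degree at most two on every line through $M=0$, and it coincides with its Taylor polynomial of second order. By \eqref{pos} and \eqref{zero} the constant term is zero and the linear term vanishes for $X=0$. Therefore
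\begin{equation}\label{quad}
N_0=\kappa X+R(M).
\end{equation}
The scalar $\kappa$ and the quadratic form $R$ depend on the state, and
\begin{equation}\label{Rprop}
R(\xi\otimes\xi)=0\ \text{ for all }\xi,\qquad R(M)\ge0\ \text{ if }G:M=0 .
\end{equation}
By continuity $N_0$ is at most quadratic in $H$ on the whole of $\cO$, and $R=\frac12\partial_H^2N_0$ is smooth and satisfies \eqref{Rprop} in the turning states too.

In a turning state $X=0$ is the hyperplane $G:H=W_\alpha\ne0$. According to \eqref{zero}, $N_0$ vanishes at the points $W_\alpha\,\bn\otimes\bn/(\bn\cdot G\bn)$ for all $\bn$, and the affine hull of these points is the whole hyperplane. The zeros of a nonnegative quadratic polynomial form an affine subspace, so $N_0$ vanishes on the hyperplane. Then $R(M)$ is the product of $G:M$ and a linear form, and by \eqref{Rprop} this linear form vanishes on every $\xi\otimes\xi$. We obtain
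\begin{equation}\label{turn}
R=0\quad\text{in the turning states.}
\end{equation}

Let us now fix a periodic planar equilibrium $u(x_1)$, with $\bn$ as the first basis vector, and an interval $x_-<x_1<x_+$ between two turning points on which $u'>0$. A prime denotes the derivative along this profile. The indices $i,j,k$ run from $1$ to $d$, the indices $a,b,c,c'$ from $2$ to $d$, and repeated indices are summed.

For arbitrary planar fields of direction $\bn$, $N_0$ is the derivative of $K_1$. As $N_0$ is of second order, $K_1$ depends only on $\alpha$ and $p_1$ for such fields. By \eqref{zero} it is constant on the periodic orbits, so near our orbit it is a function of $E$, and $N_0=(dK_1/dE)\,p_1X$. For planar fields $R(M)=0$. Comparison with \eqref{quad} gives $\kappa=\theta u'$ along the profile, with a constant $\theta$. By \eqref{mom},
\[
N_0-\theta p_1X=\tilde\kappa X+R(M),\qquad \tilde\kappa=\kappa-\theta p_1,
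\]
is again a divergence, and $\tilde\kappa$, $X$ and $M$ all vanish along the profile. We use Jacobi's substitution $\alpha=u+\varepsilon u'\psi$, where $\psi(\mathbf x)$ has compact support in the slab $x_-<x_1<x_+$. The terms of order $\varepsilon^2$ give
\begin{equation}\label{var}
\int\big(\delta\tilde\kappa\,\delta X+R(\delta M)\big)\,d\mathbf x=0 ,
\end{equation}
where $\delta$ is the derivative with respect to $\varepsilon$ at zero.

A function $\Phi$ of the state has the variation $\delta\Phi=\Phi'\psi+u'\Phi_\bp\cdot\nabla\psi$. The linearization of $X$ has the form $\partial_iG_{ij}\partial_j$ plus a multiplication operator, and it annihilates $u'$. Let us write $\beta=\tilde\kappa_\bp$ and $C=(u')^2G$ along the profile, and denote the partial derivatives of $\psi$ by indices. Then
\begin{equation}\label{deltas}
\begin{gathered}
\delta\tilde\kappa=u'\beta_k\psi_k,\qquad u'\,\delta X=\partial_i(C_{ij}\psi_j),\\
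\delta M=u'\,\nabla\nabla\psi+\big(2u''\psi_1-u'w_\bp\cdot\nabla\psi\big)\,\bn\otimes\bn .
\end{gathered}
\end{equation}
In the last formula the mixed components $u''\psi_a$ of $\delta H$ and $\delta H_0$ have cancelled, because $w=u''$. Differentiating $G_{11}w=F_\alpha-F_{\alpha p_1}p_1$ with respect to $p_1$, we get $w_{p_1}=-G_{11}'/G_{11}$ on the profile. Hence
\[
\delta M_{11}=\frac{\partial_1(C_{11}\psi_1)}{u'G_{11}}-u'w_{p_c}\psi_c .
\]

Comparing the powers of $\xi_1$ in $R(\xi\otimes\xi)=0$, one finds
\begin{equation}\label{Rform}
R(M)=G_{11}m_{ab}\,(M_{11}M_{ab}-M_{1a}M_{1b})+r_{abc}M_{1a}M_{bc}+r_{abcc'}M_{ab}M_{cc'},
\end{equation}
where $m_{ab}$ is symmetric and the totally symmetric parts of $r_{abc}$ and $r_{abcc'}$ are zero. All coefficients in \eqref{var} depend only on $x_1$. Thus the last two terms of \eqref{Rform} drop out after partial integration in the transverse variables, and so do the products $\psi_c\psi_{ab}$. Writing $\simeq$ for the equality of integrals, we are left with
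\begin{align*}
R(\delta M)&\simeq m_{ab}\big(\partial_1(C_{11}\psi_1)\psi_{ab}-C_{11}\psi_{1a}\psi_{1b}\big)\\
&\simeq-m_{ab}\,\partial_1(C_{11}\psi_{1a}\psi_b)\simeq-\tfrac12(C_{11}m_{ab}')'\psi_a\psi_b,\\
\delta\tilde\kappa\,\delta X&\simeq-C_{ij}\psi_j\,\partial_i(\beta_k\psi_k)
\simeq\big(\tfrac12(\beta_1C_{ij})'-\beta_i'C_{1j}\big)\psi_i\psi_j .
\end{align*}
The integrand of \eqref{var} is now a quadratic form in $\nabla\psi$. Rapidly oscillating test functions show that its symmetric coefficients vanish. The components $11$, $1a$ and $ab$ are
\begin{align}
\beta_1C_{11}'-\beta_1'C_{11}&=0,\label{o1}\\
\beta_1C_{1a}'-\beta_a'C_{11}&=0,\label{o2}\\
(\beta_1C_{ab})'-\beta_a'C_{1b}-\beta_b'C_{1a}&=(C_{11}m_{ab}')'.\label{o3}
\end{align}

From \eqref{o1} and \eqref{o2} we have $\beta_1=\nu C_{11}$ and $\beta_a'=\nu C_{1a}'$, with a constant $\nu$. Then \eqref{o3} says that $C_{11}m_{ab}'-\nu(C_{11}C_{ab}-C_{1a}C_{1b})$ is constant. This constant is zero, because $m$ is smooth up to $x_\pm$, where $C=0$. Therefore
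\begin{equation}\label{transport}
m_{ab}'=\nu\Big(C_{ab}-\frac{C_{1a}C_{1b}}{C_{11}}\Big).
\end{equation}
The matrix in parentheses is a Schur complement of $C$, of size $d-1\ge1$, and it is positive definite. On the other hand $m(x_-)=m(x_+)=0$ by \eqref{turn}. Hence $\nu=0$ and $m=0$, and $\beta$ is constant with $\beta_1=0$.

By \eqref{Rform}, $R$ is now independent of $M_{11}$. Any $M$ can be brought to $G:M=0$ by changing $M_{11}$, so $R$ is positive semidefinite. It vanishes on the spanning set of the tensors $\xi\otimes\xi$, hence $R=0$. Thus $N_0=\kappa X$ over $\cO$, and $\kappa=\tr(\partial_HN_0)/\tr G$ is smooth also in the turning states.

Finally, $\bv:=\kappa_\bp=\theta\bn+\beta$ is constant along the profile, and $\kappa=\bv\cdot\bp$ because $\beta_1=0$. Every state of $\cO$ with $\bp\ne0$ lies on such a profile, so by Section~\ref{s:stat} $\bv$ is locally a function of $T$ and $E$. Differentiating $\kappa=\bv\cdot\bp$ with respect to $\bp$ gives $(\bv_E\cdot\bp)\,G\bp=0$. All directions of $\bp$ occur with the same $E$ and the same turning states, therefore $\bv_E=0$. The result of this section is the following.

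\begin{lemma}\label{l:key}
Let $S$ be a constitutive function that vanishes in equilibrium, and let $S+\nabla\cdot\bK\ge0$, with $\bK$ of arbitrary finite order. Then $\nabla\cdot\bK$ is a constitutive function, and over $\cO$
\begin{equation}\label{key}
\nabla\cdot\bK=(\bv\cdot\bp)X+\bB\cdot\nabla T,
\end{equation}
where $\bB$ is independent of $\nabla T$, and $\bv$ is a function of the state with $\bv_\alpha=0$ and $\bv_\bp=0$.
\end{lemma}

\section{Entropy production}

Let $\bJ$ be an entropy flux, and let us apply Lemma~\ref{l:key} with $S=\sigma_0$. We see that $\sigma$ is a constitutive function and that over $\cO$ it vanishes in equilibrium. As $\sigma\ge0$, its derivatives with respect to $H$ and $\nabla T$ vanish there too. The difference of two entropy productions is a divergence, so it is zero over $\cO$ by Lemma~\ref{l:rigid}, and over the closure of $\cO$ by continuity. If the vanishing of $\sigma$ in equilibrium is postulated, the same argument works over all states.

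In equilibrium the derivatives of $\sigma_0$ are
\begin{equation}\label{dsigma}
\frac{\partial\sigma_0}{\partial H}=\frac gT\,G,\qquad
\frac{\partial\sigma_0}{\partial\nabla T}=-\frac{\bh}{T^2}+\frac gT\,F_{T\bp}.
\end{equation}
They vanish exactly when $g=0$ and $\bq=0$. In that case Lemma~\ref{l:rigid} applies to $\sigma-\sigma_0$, although $\sigma_0\ge0$ has not been assumed. Conversely, if $\sigma=\sigma_0$, then the derivatives \eqref{dsigma} must vanish. Lastly, a real analytic function that vanishes on an open set is identically zero. We have arrived at the main result.

\begin{theorem}\label{t:main}
Let $g$ and $\bq$ be constitutive functions for which \eqref{evol} admits an entropy flux $\bJ$.
\begin{enumerate}
\item Over the closure of $\cO$ all entropy fluxes give the same entropy production, and it vanishes in equilibrium.
\item The relations
\begin{equation}\label{main}
\sigma=(\bq+gF_\bp)\cdot\nabla\frac1T+\frac gT\,(\nabla\cdot F_\bp-F_\alpha),\qquad
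\nabla\cdot\Big(\bJ-\frac{\bq+gF_\bp}{T}\Big)=0
\end{equation}
hold over the closure of $\cO$ if and only if $g$ and $\bq$ vanish in equilibrium over $\cO$.
\item Suppose that $g$ and $\bq$ vanish in equilibrium. Then \eqref{main} holds over all states if $\sigma$ vanishes in equilibrium. It also holds over all states if $\cO$ is nonempty and $\bJ-\bJ_0$ is real analytic.
\end{enumerate}
\end{theorem}

The condition on $g$ is often automatic. From \eqref{key} and \eqref{dsigma} we get $g=-T\,\bv\cdot\nabla\alpha$ in equilibrium over $\cO$, so a uniform drift is the only possible motion there. If $F$ and $g$ are invariant under $(\bp,\nabla T)\mapsto(-\bp,-\nabla T)$, then the states $(T,\alpha,\pm\bp)$ lie on the same orbit and have the same $\bv$, hence $\bv=0$. Taylor's formula then gives $g=lY+\mathbf k\cdot\nabla T$ over $\cO$, where $l$ and $\mathbf k$ are constitutive functions. In this sense the Allen--Cahn form of the evolution is necessary.

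Can the region be enlarged for smooth fluxes? Let us consider the Landau model, where $X=\gamma\Delta\alpha-W_\alpha$ and $E=\frac\gamma2|\bp|^2-W$. We fix a smooth nondecreasing function $\chi$ with bounded derivative, such that $\chi=0$ on $(-\infty,0]$ and $0<\chi\le1$ on $(0,\infty)$. Below, $c$ and $c_*$ denote positive constants that are independent of $\varepsilon$, and a prime is the derivative of a function of one variable.

First take a state with $\alpha>\alpha_0(T)$; the case $\alpha<-\alpha_0(T)$ is symmetric. We choose a smooth function $\alpha_1(T)>\alpha_0(T)$ on $\bar I$ such that $\alpha>\alpha_1(T)$ in this state. Then $W_\alpha\ge c$ whenever $\alpha\ge\alpha_1(T)$. For
\begin{equation}\label{K1}
\bK=\varepsilon\gamma\,\chi(\alpha-\alpha_1(T))\,\bp
\end{equation}
we obtain
\[
\nabla\cdot\bK=\varepsilon\gamma\chi'\,\big(|\bp|^2-\alpha_1'\,\bp\cdot\nabla T\big)+\varepsilon\chi\,(W_\alpha+X)
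\ge-\varepsilon c_*\big(|\nabla T|^2+X^2\big).
\]
By \eqref{coer}, $\bJ_0+\bK$ is an entropy flux for small $\varepsilon>0$. Its entropy production is positive in the equilibria over the chosen state, where $\sigma_0=0$.

Next take a state with $E>-W(T,\alpha_0)$. We choose a smooth function $E_1(T)>-W(T,\alpha_0(T))$ on $\bar I$ such that $\zeta=E-E_1(T)$ is positive in this state. Wherever $\zeta\ge0$, we have
\begin{equation}\label{grow}
\frac\gamma2|\bp|^2=\zeta+W+E_1\ge\zeta+c(1+\alpha^4),\qquad
|\zeta_T|=|W_T+E_1'|\le c_*|\bp| .
\end{equation}
Let us put
\begin{equation}\label{K2}
\bK=-\varepsilon\,\Xi(\zeta)\,\bV,\qquad
\Xi(\zeta)=\int_0^\zeta\chi(t)\,dt,\qquad
\bV=\frac{(\Delta\alpha)\,\bp-H\bp}{|\bp|^2}.
\end{equation}
The vector $\bV$ is the saddle-splay vector of liquid crystal theory for the director $\bp/|\bp|$. The flux $\bK$ is smooth, because $\zeta<0$ when $\bp=0$. In an orthonormal basis with first vector $\bp/|\bp|$, and with $\tau=H_{aa}$, direct differentiation gives
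\[
\bV=\frac{(\tau,-H_{1a})}{|\bp|},\qquad
\nabla\cdot\bV=\frac{\tau^2-H_{ab}H_{ab}}{|\bp|^2},\qquad
\nabla\zeta=|\bp|\,(X-\gamma\tau,\gamma H_{1a})+\zeta_T\nabla T .
\]
Let $y=|\bp||\bV|\ge|\tau|$. By \eqref{grow} we have $0\le\Xi\le\zeta\chi\le\frac\gamma2|\bp|^2\chi$, and therefore
\begin{align*}
\nabla\cdot\bK&=\varepsilon\chi\,\big(\gamma y^2-\tau X-\zeta_T\bV\cdot\nabla T\big)-\varepsilon\,\Xi\,\nabla\cdot\bV\\
&\ge\varepsilon\chi\,\Big(\frac\gamma2y^2-y\big(|X|+c_*|\nabla T|\big)\Big)
\ge-\frac{\varepsilon}{2\gamma}\big(|X|+c_*|\nabla T|\big)^2 .
\end{align*}
Again $\bJ_0+\bK$ is an entropy flux for small $\varepsilon>0$. Its entropy production is positive in those equilibria over the chosen state that have $\tau\ne0$, and these exist because $d\ge2$. Every state outside $\cM$ is a limit of states of the two kinds just treated. Together with Theorem~\ref{t:main}, this gives the exact range of uniqueness.

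\begin{theorem}\label{t:sharp}
In the Landau model the region $\cM$ of \eqref{modica} is the largest open set of states over which the entropy production is unique. Over $\cM$ it is given by \eqref{main}. Over any state with $|\alpha|>\alpha_0(T)$, or with $\frac\gamma2|\bp|^2>W(T,\alpha)-W(T,\alpha_0)$, there are infinitely many different entropy productions, even if the entropy flux is required to be isotropic.
\end{theorem}

\section{Entropy density}

So far the entropy density has been given. Let us now keep only the evolution equations \eqref{evol} and \eqref{lin}, with a general $F$, and suppose that some function $\eta$ of the state satisfies
\begin{equation}\label{eta}
\sigma^\eta:=\dot\eta+\nabla\cdot\bJ^\eta\ge0
\end{equation}
with a flux of finite order. We assume that the thermal and the phase field parts are coupled in the following sense:
\begin{equation}\label{coup}
\text{for each $T$, $W_\alpha$ and $W_{\alpha T}$ are linearly independent on every interval of $\alpha$.}
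\end{equation}
This is true in the Landau model. Some coupling is needed, since for $F=F_0(T)+F_1(\alpha,\bp)$ the density $-F_1$ also satisfies \eqref{eta}, with the production $lX^2$.

Let us introduce $\vartheta=\eta_T/e_T$, $\pi_0=\eta_\alpha-\vartheta e_\alpha$ and $\boldsymbol\pi=\eta_\bp-\vartheta e_\bp$. Then $\dot\eta=\vartheta\dot e+\pi_0g+\boldsymbol\pi\cdot\nabla g$, and therefore
\begin{gather*}
\dot\eta+\nabla\cdot(\vartheta\bq-g\boldsymbol\pi)=S:=-\lambda_F\nabla T\cdot\nabla\vartheta+lY\Lambda,\\
\Lambda=\pi_0-\nabla\cdot\boldsymbol\pi-F_\bp\cdot\nabla\vartheta .
\end{gather*}
This $S$ is a constitutive function that vanishes in equilibrium, so Lemma~\ref{l:key} applies to the divergence $\sigma^\eta-S$. From now on we work over $\cO$. The production $\sigma^\eta$ vanishes in equilibrium, and so do its derivatives with respect to $H$ and $\nabla T$. This means that in equilibrium
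\begin{equation}\label{adj}
l\Lambda=-\bv\cdot\bp,\qquad \lambda_F\nabla\vartheta=\bB-(\bv\cdot\bp)F_{T\bp}.
\end{equation}
For isothermal fields, the first variation of \eqref{key} with respect to $T$ gives $\nabla\cdot\bB=(\bv_T\cdot\bp)X+(\bv\cdot\bp)X[F_T]$. The two sides of the second equation in \eqref{adj} differ by a smooth multiple of $X$ for such fields. Taking the divergence and using \eqref{mom} with $\Phi=F_T$, we get
\begin{equation}\label{harm}
\lambda_F\Delta\vartheta=\bv\cdot\nabla s\qquad\text{if $T$ is constant, $X=0$ and $\nabla X=0$.}
\end{equation}

Let $\langle\cdot\rangle$ be the mean value along a periodic planar equilibrium $u(x_1)$. Multiplying \eqref{harm} by $\vartheta$ gives $\lambda_F\langle(\vartheta')^2\rangle=v_1\langle s\vartheta'\rangle$. Since $e-u'F_{p_1}=Ts-E$, and $T$ and $E$ are constant,
\[
\langle u'\Lambda\rangle=\langle\eta'-\vartheta e'-u'F_{p_1}\vartheta'\rangle
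=\langle(e-u'F_{p_1})\vartheta'\rangle=T\langle s\vartheta'\rangle .
\]
By \eqref{adj} we have $l\langle\Lambda^2\rangle=-v_1\langle u'\Lambda\rangle$, and so
\[
l\langle\Lambda^2\rangle+T\lambda_F\langle(\vartheta')^2\rangle=0 .
\]
Thus $\Lambda=0$ and $\vartheta'=0$ on the orbits of all directions. Consequently $\bv=0$, and $\vartheta$ is locally a function of $T$ and $E$. In a turning state an isothermal field has $\nabla E=0$ and $\Delta E=\tr(HGH)-W_\alpha\tr H$. The latter is positive for large $H$ in the hyperplane $X=0$, and the third derivatives of $\alpha$ can be chosen so that $\nabla X=0$. Then \eqref{harm} gives $\vartheta_E=0$. Hence $\vartheta$ locally depends on the temperature only.

For isothermal fields we now have $\Lambda=-X[\Psi]$, where $\Psi=\eta-\vartheta e$. This expression is affine in $H$ and vanishes for $X=0$, so $X[\Psi]=-\mu X$ with a function $\mu$ of the state. We have met the multiplier problem of the calculus of variations \cite{AD}, which can be solved directly in this case. From $\Psi_{\bp\bp}=-\mu G$ and the symmetry of third derivatives it follows that $\mu_{p_k}G_{ij}=\mu_{p_i}G_{kj}$. The rank of $G$ is at least two, therefore $\mu_\bp=0$. The function $\Phi=\Psi+\mu F$ then satisfies $\Phi_{\bp\bp}=0$ and $X[\Phi]=\mu_\alpha E$. By the first equation $X[\Phi]$ is locally independent of $\bp$, while $E$ is not. So $\mu_\alpha=0$ and $X[\Phi]=0$.

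Differentiation with respect to $T$ gives $X[\Phi_T]=0$, where, by the definition of $\vartheta$,
\[
\Phi_T=(\mu_T-\vartheta_T)F+(\mu+T\vartheta_T)F_T .
\]
Let us evaluate $X[\Phi_T]=0$ at $\bp=0$, $H=0$, for $\alpha$ near a turning state. By \eqref{coup} both coefficients vanish there. They are constant along the orbits, so they vanish on $\cO$. Integration gives $\mu=c_1/T$ and $\vartheta=c_1/T+c_2$, with locally constant $c_1$ and $c_2$. Hence $\Phi=\eta-c_1s-c_2e$. The equations $\Phi_T=0$, $\Phi_{\bp\bp}=0$ and $X[\Phi]=0$ show that locally $\Phi=c_3+\mathbf a(\alpha)\cdot\bp$. Then $\dot\Phi=\nabla\cdot(g\,\mathbf a)$, so $\sigma^\eta-c_1\sigma_0$ is locally a divergence, and it vanishes by Lemma~\ref{l:rigid}. We can summarize the calculation as follows.

\begin{theorem}\label{t:dens}
Assume \eqref{lin} and \eqref{coup}, and let $\eta(T,\alpha,\nabla\alpha)$ satisfy \eqref{eta}. On each connected component of $\cO$ there are constants $c_1\ge0$ and $c_2$ such that $\sigma^\eta=c_1\sigma_0$ and, locally,
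\[
\eta=c_1s+c_2e+c_3+\mathbf a(\alpha)\cdot\nabla\alpha ,
\]
where $c_3$ is a constant and the last term is a divergence.
\end{theorem}

\section{Discussion}

The region of uniqueness contains the states of main physical interest. By Modica's theorem \cite{Mod}, a bounded solution of $\gamma\Delta\alpha=W_\alpha$ in the whole space satisfies $\frac\gamma2|\nabla\alpha|^2\le W-\min W$, and in the Landau model $|\alpha|\le\alpha_0$ by the maximum principle. Below $T_c$ all bounded entire equilibria, including the pure phases and the planar interface, therefore lie in the closure of $\cM$. The temperature gradient and the second gradient of $\alpha$ are unrestricted, so Theorem~\ref{t:main} also applies arbitrarily far from equilibrium. For analytic extra fluxes, in particular polynomial ones, the entropy production is unique in all states as soon as $I$ reaches below $T_c$. Example \eqref{above} shows that this fails if $\inf I>T_c$.

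Theorem~\ref{t:main} covers the kinetics of Penrose and Fife \cite{PF} as well, where $g$ is proportional to $\nabla\cdot(F_\bp/T)-F_\alpha/T$ and $\bq$ to $\nabla(1/T)$. Both vanish in equilibrium, so \eqref{main} is forced over $\cO$. That model differs from \eqref{lin} in its evolution equations, while the formulas for the entropy flux and production are the same.

The constitutive variables cannot be extended by higher gradients of either field. In the Landau model, if $\lambda_F$ is replaced by $\lambda_F(1+|\nabla\nabla T|^2)$, then $\bK=\varepsilon|\nabla T|^2\nabla T$ satisfies \eqref{second} for small $\varepsilon$. If $l$ is replaced by $l(1+Z^2)$, where $Z=3\bp\cdot\nabla X+X\Delta\alpha$, then so does $\bK=\varepsilon X^3\bp$, whose divergence is $\varepsilon X^2Z$. In both cases uniqueness fails over every open set of states. Conserved dynamics and several order parameters have not been treated here. For wells of unequal depth Theorem~\ref{t:main} applies, but we have not determined the largest region of uniqueness.

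\end{document}
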